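\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}

\title[Riesz bases and spectrality of singular measures]{Riesz Bases and Spectrality of Singular Measures under $C^1$ Changes of Variables}
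\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a singular continuous Borel probability measure on $\R^d$, $d\ge1$, with bounded or unbounded support. We first prove that there is a $C^1$ diffeomorphism $\varphi$, arbitrarily close to the identity, such that $L^2(\varphi_*\mu)$ has a Riesz basis of exponentials. The frequencies can be arbitrarily sparse. This determines, in every dimension, the measures that have a Fourier frame up to a $C^1$ change of variables. Then we prove that $\varphi_*\mu$ can be made spectral whenever $\mu$ is purely unrectifiable. Finally we show that $C^1$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bases and frames of exponentials}
For $\lambda\in\R^d$, write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A Borel probability measure $\nu$ on $\R^d$ is \emph{spectral} if some family $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\nu)$, and then $\Lambda$ is a \emph{spectrum}. The family is a \emph{Riesz basis} if it is the image of an orthonormal basis under an invertible bounded operator. It is a \emph{Fourier frame} if there are $0<A\le B<\infty$ with
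$$A\|f\|^2\le\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2\le B\|f\|^2\qquad\text{for all } f\in L^2(\nu).$$
Each of these three properties implies the next.

The subject began with Fuglede's work on Lebesgue measure restricted to a set \cite{Fug}. In that setting frames always exist, even for unbounded sets of finite measure \cite{NOU}. Riesz bases need not exist: Ortega-Cerd\`a \cite{OC} recently proved that discs and triangles have none.

The first singular continuous spectral measure was found by Jorgensen and Pedersen \cite{JP}. Singular measures with a Riesz basis or a frame but no spectrum were later constructed in \cite{HLL,LW}; see also \cite{LS}. In the other direction, He, Lai and Lau \cite{HLL} proved the \emph{law of pure type}: a measure with a Fourier frame is finitely supported, absolutely continuous, or singular continuous.

Many further obstructions are known within the singular class. Frames can be ruled out by unequal weights \cite{DL}, by components of different dimensions \cite{Lev}, by curvature, as for the sphere \cite{ILLW}, and by Fourier decay combined with balls of large mass \cite{LL}. The middle-third Cantor measure has no Fourier frame either \cite{DLT,FSW}.

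\subsection{Infinite convolutions and changes of variables}
For a finite set $A\subseteq\R^d$, let $\delta_A$ be the uniform probability measure on $A$. Since Strichartz \cite{Str}, the main supply of singular spectral measures has consisted of infinite convolutions
\begin{equation}\label{conv}
\nu=\delta_{A_1}*\delta_{A_2}*\cdots,\qquad \#A_k\ge2,
\end{equation}
whose factors come from Hadamard triples; see for instance \cite{DHL}. Dai and Sun \cite{DS} used them to realize every Hausdorff dimension in $[0,1]$. Li, Miao and Wang \cite{LMW} characterized the existence of \eqref{conv} for nonnegative digits. They also constructed singular spectral measures on $\R$ whose supports are unbounded and have any prescribed Hausdorff and packing dimensions.

These theorems show that singular spectral measures are plentiful, but the examples rest on exact arithmetic relations. They lead to the following question.
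\begin{quote}
\emph{Which geometric features of a singular measure are compatible with a basis of exponentials?}
\end{quote}
We make the question precise by allowing a $C^1$ change of variables $\varphi$ close to the identity. Such a map is bi-Lipschitz, so it preserves dimensions, multifractal spectra, rectifiability and boundedness of the support. An exponential basis for the image measure $\varphi_*\mu$ is the same thing as a basis $\{e^{2\pi i\lambda\cdot\varphi(x)}\}$ of $L^2(\mu)$.

Bases with nonlinear phase were studied by Gabardo, Lai and Oussa \cite{GLO}, who gave examples for the middle-third Cantor measure and the disc. Changes of variables have also been used to produce Kronecker sets, by Kaufman \cite{Kau}, and Salem sets, by Ekstr\"om \cite{Eks}.

\subsection{Main results}
Write $\|\Psi\|_{C^1}=\|\Psi\|_\infty+\|D\Psi\|_\infty$, and let $\cD$ be the set of $C^1$ maps $\varphi:\R^d\to\R^d$ such that $\varphi-\id$ is bounded and $\|D\varphi-I\|_\infty<1/2$. Every $\varphi\in\cD$ is a bi-Lipschitz diffeomorphism of $\R^d$. Our main theorem says that every singular continuous measure has a Riesz basis after such a change of variables.

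\begin{theorem}\label{main}
Let $\mu$ be a singular continuous Borel probability measure on $\R^d$. Let $\ep>0$, and let $\{R_k\}$ be any sequence of positive numbers. Then there are $\varphi\in\cD$ with $\|\varphi-\id\|_{C^1}<\ep$ and $\lambda_k\in\R^d$ with $|\lambda_k|\ge R_k$ such that $\{e_{\lambda_k}\}_{k=1}^\infty$ is a Riesz basis of $L^2(\varphi_*\mu)$.
\end{theorem}

In particular, for singular measures the law of pure type is the only obstruction that survives a $C^1$ change of variables. Together with known results on the other two types, this gives a complete classification.

\begin{corollary}\label{class}
Let $\mu$ be a Borel probability measure on $\R^d$. There is $\varphi\in\cD$ such that $\varphi_*\mu$ has a Fourier frame if and only if one of the following holds:

{\rm(i)} $\mu$ is finitely supported;

{\rm(ii)} $\mu$ is singular continuous;

{\rm(iii)} $\mu$ is absolutely continuous, and its density lies $\mu$-a.e.\ between two positive constants.
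\end{corollary}

\begin{example}
Let $\sigma$ be the normalized surface measure on a compact $C^1$ submanifold $\Sigma\subseteq\R^d$ with $1\le\dim\Sigma\le d-1$. The measure $\varphi_*\sigma$ has a positive continuous density with respect to surface measure on $\varphi(\Sigma)$, and such a density does not affect the Riesz basis property. So $\Sigma$ is a $C^1$ limit of submanifolds whose surface measures have Riesz bases of exponentials. This applies to the round sphere, which itself has no Fourier frame \cite{ILLW}.
\end{example}

We call $\mu$ \emph{purely unrectifiable} if it is carried by a Borel set that meets every $C^1$ curve in a set of zero length. This holds if $\mu$ is carried by a set of zero length, or if all $d$ coordinate projections of $\mu$ are singular. Such measures therefore occur in every dimension between $0$ and $d$. For them we obtain exact orthogonality.

\begin{theorem}\label{spectral}
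If $\mu$ is non-atomic and purely unrectifiable, then $\varphi$ and $\{\lambda_k\}$ in Theorem \ref{main} can be chosen so that $\varphi_*\mu$ is a spectral measure with spectrum $\{\lambda_k\}$.
\end{theorem}

Thus, in every $\R^d$, the support of any such measure is bi-Lipschitz equivalent to the support of a singular spectral measure. The intermediate-value property in \cite{DS,LMW} is one instance. For infinite convolutions, no Hadamard condition is needed.

\begin{corollary}\label{cor-conv}
Suppose that the infinite convolution $\nu$ in \eqref{conv} exists and is not absolutely continuous. Then the conclusion of Theorem \ref{main} holds for $\nu$. If $\nu$ is purely unrectifiable, then so does the conclusion of Theorem \ref{spectral}.
\end{corollary}

The smoothness in these results is optimal in the H\"older scale.

\begin{theorem}\label{sharp}
For every $d\ge1$ there is a compactly supported, non-atomic, purely unrectifiable probability measure $\mu$ on $\R^d$ with the following property. If $\alpha>0$ and $\varphi$ is a $C^{1,\alpha}$ diffeomorphism of $\R^d$, then $\varphi_*\mu$ has no Fourier frame.
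\end{theorem}

We do not decide which measures outside Theorem \ref{spectral} have a spectral $C^1$ image, and the theorems give no criterion for a fixed measure to be spectral.

The proof of Theorem \ref{main} uses small corrugations, in the spirit of Nash \cite{Nash}. A corrugation of slope about $\eta$ and wavelength $1/|\lambda|$ makes $e_\lambda\circ\varphi$ weakly close to a prescribed function of size $\eta$. By a theorem of De Philippis and Rindler \cite{DPR}, a singular measure has a normal direction at almost every point. In that direction the slope can be removed on almost all of the mass while the corrugation itself is kept, so the operation can be repeated without using up the $C^1$ norm. The normal direction varies from point to point, and each frequency is controlled on only one part of the measure. We compensate for this by arranging that the operator sending coefficients to exponential sums is close to an invertible triangular one.

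Section \ref{pre} fixes notation and states the results that we quote. The corrugations are constructed in Section \ref{pert}. Theorem \ref{main} and Corollary \ref{class} are proved in Section \ref{riesz}, and Theorem \ref{spectral} and Corollary \ref{cor-conv} in Section \ref{onb}. Section \ref{opt} contains the proof of Theorem \ref{sharp}.

\section{Preliminaries}\label{pre}

Unmarked norms and inner products of functions are those of $L^2(\mu)$, and $\|\cdot\|_1$ is the norm of $L^1(\mu)$. The space $C^1_c$ consists of real-valued functions unless stated otherwise. For $\varphi\in\cD$, the map $f\mapsto f\circ\varphi$ is unitary from $L^2(\varphi_*\mu)$ onto $L^2(\mu)$, so we always work with the functions $e_\lambda\circ\varphi$. We often use the estimate
\begin{equation}\label{cont}
\|e_\lambda\circ\varphi-e_\lambda\circ\varphi'\|_\infty\le2\pi|\lambda|\,\|\varphi-\varphi'\|_\infty .
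\end{equation}

A \emph{normal current} will mean a finite $\R^d$-valued Borel measure $Q$ whose distributional divergence is a finite measure. Let $\tau_Q$ be the density of the part of $Q$ that is absolutely continuous with respect to $\mu$. Choose normal currents $Q_1,Q_2,\dots$ for which
$$V(x)=\spn\{\tau_{Q_k}(x):k\ge1\}$$
maximizes $\int\dim V\D\mu$. The maximum is attained because a countable union of countable families is countable. By maximality, every normal current $Q$ satisfies
\begin{equation}\label{tangent}
\tau_Q(x)\in V(x)\quad\text{for $\mu$-a.e.\ }x .
\end{equation}
This is the decomposability bundle of Alberti and Marchese \cite[Section 6]{AM}. We need two facts about it.

\begin{theorem}\label{gmt}
{\rm(i)} If $\mu$ is singular, then $V(x)\ne\R^d$ for $\mu$-a.e.\ $x$.

{\rm(ii)} If $\mu$ is purely unrectifiable, then $V(x)=\{0\}$ for $\mu$-a.e.\ $x$.
\end{theorem}

Part (i) follows from \cite[Corollary 1.12]{DPR}. That result says that a measure is absolutely continuous if it is absolutely continuous with respect to $d$ normal currents whose directions span $\R^d$ almost everywhere. One applies it to the restriction of $\mu$ to a set where $d$ of the $\tau_{Q_k}$ are independent. Part (ii) holds because a normal current is a superposition of one-dimensional rectifiable currents without cancellation of mass \cite[Section 5]{AM}. We fix a Borel version of $V$ for which these conclusions hold at every point, and let $P(x)$ be the orthogonal projection onto $V(x)$.

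The next results are used only for Corollary \ref{class} and Theorem \ref{sharp}.

\begin{theorem}\label{known}
Let $\nu$ be a finite Borel measure on $\R^d$.

{\rm(i) \cite{HLL}} If $\nu$ has compact support and a Fourier frame, then $\nu$ is finitely supported, absolutely continuous, or singular continuous.

{\rm(ii) \cite{DL}} If $\nu=f\D x$ has a Fourier frame with bounds $A,B$, then the ratio of the $\nu$-essential supremum of $f$ to its $\nu$-essential infimum is at most $B/A$.

{\rm(iii) \cite{NOU}} Lebesgue measure on any set of finite positive measure has a Fourier frame.

{\rm(iv) \cite[Section 2.2]{LL}} Let $0\le a<b\le d$. Suppose that $|\widehat{f\nu}(\xi)|\le C|\xi|^{-b/2}$ for some nonzero $f\in L^2(\nu)$, and that $\sup_x\nu(B(x,r))\ge cr^a$ for some $c>0$ and all $0<r<1$. Then $\nu$ has no Fourier frame.
\end{theorem}

\section{Corrugations of singular measures}\label{pert}

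Throughout this section $\mu$ is singular and non-atomic. The first lemma removes the normal part of a gradient. It is a variant of the width functions in \cite{AM} and of the refined Lusin theorem in \cite{DM}. We prove the form that we need by duality.

\begin{lemma}\label{reset}
Let $f\in C^1_c$ with $\|\nabla f\|_\infty<L$, and let $\tau>0$. Then there is $f'\in C^1_c$ such that
$$\|f'-f\|_\infty<\tau,\qquad\|\nabla f'\|_\infty<L,\qquad\|\nabla f'-P\nabla f\|_1<\tau .$$
\end{lemma}

\begin{proof}
Put $g=P\nabla f$. In $C_0(\R^d)\times C_0(\R^d;\R^d)\times L^1(\mu;\R^d)$, consider the affine subspace
$$\{(w,\ \nabla f+\nabla w,\ \nabla f+\nabla w-g):w\in C^\infty_c\}.$$
It suffices to show that it meets the product of the open balls of radii $\tau,L,\tau$ about the origin. Suppose not. By the Hahn--Banach theorem there are finite measures $\sigma,S$ and $k\in L^\infty(\mu;\R^d)$, not all zero, such that
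$$\int w\D\sigma+\int(\nabla f+\nabla w)\cdot\mathrm{d}S+\int(\nabla f+\nabla w-g)\cdot k\D\mu\ \ge\ \tau\|\sigma\|+L\|S\|+\tau\|k\|_\infty$$
for all $w$. The part of the left side that is linear in $w$ must vanish. Hence $\operatorname{div}(S+k\mu)=\sigma$, and $S+k\mu$ is a normal current.

Write $S=s\mu+S^\perp$ with $S^\perp$ singular to $\mu$. By \eqref{tangent}, $(\nabla f-g)\cdot(s+k)=0$ $\mu$-a.e. So the left side equals
$$\int\nabla f\cdot\mathrm{d}S^\perp+\int g\cdot s\D\mu\le\|\nabla f\|_\infty\|S\| .$$
This forces $\sigma$, $S$ and $k$ to vanish, a contradiction.
\end{proof}

The second lemma is Alberti's Lusin theorem for gradients \cite{Alb}, extended to general measures in \cite{MS}. We include the proof because we also need the uniform bound on the function.

\begin{lemma}\label{lusin}
There is a constant $C_d$ with the following property. If $g$ is a Borel vector field with $|g|\le\delta$, and $\beta,\tau\in(0,1)$, then some real $C^1$ function $w$ satisfies
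$$\|w\|_\infty<\tau,\qquad\|\nabla w\|_\infty\le C_d\delta/\beta,\qquad\mu\{\nabla w\ne g\}<\beta .$$
\end{lemma}

\begin{proof}
We first obtain the weaker conclusion $\mu\{|\nabla w-g|>\delta/4\}<\beta$. Choose a continuous, compactly supported $\tilde g$ with $|\tilde g|\le\delta$ and $\mu\{\tilde g\ne g\}<\beta/2$. Take a grid of cubes $Z$ with centers $x_Z$ and side $\ell$. Let $Z'$ be the concentric cube of side $(1-\beta/(4d))\ell$. By averaging over translations of the grid, we may assume that $\mu(\bigcup Z')>1-\beta/2$. Take cutoff functions $\chi_Z$, supported inside $Z$ and equal to $1$ near $Z'$, with $|\nabla\chi_Z|\le C/(\beta\ell)$. For small $\ell$, the function
$$w(x)=\sum_Z\chi_Z(x)\,\tilde g(x_Z)\cdot(x-x_Z)$$
has the required properties.

Now put $g_0=g$. For $k\ge0$, apply this step to $g_k$ with parameters $4^{-k}\delta$, $2^{-k-1}\beta$ and $2^{-k-1}\tau$, obtaining $w_k$. Let $g_{k+1}=g_k-\nabla w_k$ where this has length at most $4^{-k-1}\delta$, and let $g_{k+1}=0$ elsewhere. The series $\sum w_k$ converges in $C^1$, and its sum proves the lemma.
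\end{proof}

For $\varphi\in\cD$ and a unit vector $v$, put
$$F(\varphi,v)=\{x: D\varphi(x)^Tv\perp V(x)\}.$$
A Borel set is \emph{flat for} $\varphi$ if it lies in $F(\varphi,v)$ for some $v$. This depends only on the values of $D\varphi$ on the set.

\begin{lemma}\label{flatten}
Let $\varphi\in\cD$, let $E$ be a Borel set, and let $\beta>0$. There are $\varphi'\in\cD$ with $\|\varphi'-\varphi\|_{C^1}<\beta$ and a Borel set $B$ with $\mu(B)<\beta$ such that $D\varphi'=D\varphi$ outside $E\cup B$, and $E\setminus B$ is a finite disjoint union of sets that are flat for $\varphi'$.
\end{lemma}

\begin{proof}
By Theorem \ref{gmt}(i) there is a Borel field of unit vectors $v(x)$ with $D\varphi(x)^Tv(x)\perp V(x)$. Given $\delta>0$, partition $E$ into finitely many Borel sets $E_i$ such that $|v(x)-v_i|\le\delta$ on $E_i$ for a unit vector $v_i$. Define the matrix field
$$G(x)=v_i\,(v(x)-v_i)^TD\varphi(x)\quad\text{on }E_i,\qquad G=0\quad\text{outside }E .$$
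Then $\|G\|_\infty\le2\delta$, and $(D\varphi+G)^Tv_i=D\varphi^Tv(x)$ on $E_i$. Apply Lemma \ref{lusin} to each row of $G$, with exceptional measure less than $\beta/d$, and add the resulting map to $\varphi$. If $\delta$ and $\tau$ are small enough, the sum is the required $\varphi'$.
\end{proof}

Let $\T$ be the unit circle with its normalized measure $\mathrm{d}\zeta$. The next lemma is a form of Wiener's theorem on continuous measures.

\begin{lemma}\label{wiener}
Let $\varphi\in\cD$ and $|v|=1$. There are $\lambda_n\in\R^d$ with $|\lambda_n|\to\infty$ and $\lambda_n/|\lambda_n|\to v$ such that the functions $\omega_n=e_{\lambda_n}\circ\varphi$ have the following property. For every bounded Borel map $a:\R^d\to\C^k$ and every continuous $H:\C^k\times\T\to\C$,
$$H(a,\omega_n)\longrightarrow\int_\T H(a,\zeta)\D\zeta\qquad\text{weakly in }L^2(\mu).$$
\end{lemma}

\begin{proof}
Fix $f\in L^2(\mu)$ and an integer $m\ne0$. The average of $|\ip{e_{m(n^2v+\xi)}\circ\varphi}{f}|^2$ over $\xi\in[-n,n]^d$ is at most
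$$\iint|f(x)f(y)|\prod_{j=1}^d\left|\frac{\sin2\pi mn(\varphi_j(x)-\varphi_j(y))}{2\pi mn(\varphi_j(x)-\varphi_j(y))}\right|\D\mu(x)\D\mu(y).$$
This tends to $0$, since $\varphi$ is injective and $\mu$ has no atoms. Sum these averages, with summable positive weights, over all $m\neq0$ and a countable dense set of $f$ in the unit ball. Choosing $\xi_n$ where the sum is at most its average, we get $\lambda_n=n^2v+\xi_n$ such that $\omega_n^m\to0$ weakly for every $m\ne0$. The assertion follows by approximating $H$ uniformly on compact sets by finite sums $\sum H_m(a)\zeta^m$.
\end{proof}

We can now describe a corrugation. With the notation of Lemma \ref{wiener}, for a complex-valued $a\in C^1_c$ put
\begin{equation}\label{corr}
h_n=\frac{\operatorname{Im}(a\,\overline{\omega_n})}{\pi\,\lambda_n\cdot v},\qquad W(a,\zeta)=\zeta\exp(a\bar\zeta-\bar a\zeta).
\end{equation}
Direct calculation gives $\|h_n\|_\infty=O(1/|\lambda_n|)$ and
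\begin{equation}\label{grad}
\nabla h_n=-2\operatorname{Re}(a\,\overline{\omega_n})\,D\varphi^Tv+o(1)\quad\text{uniformly on }\R^d .
\end{equation}
In particular $\|\nabla h_n\|_\infty\le3\|a\|_\infty+o(1)$. Moreover,
\begin{equation}\label{weak}
e_{\lambda_n}\circ(\varphi+h_nv)=W(a,\omega_n)\longrightarrow p(a)\quad\text{weakly},
\end{equation}
where
$$p(a)=\int_\T W(a,\zeta)\D\zeta=\sum_{k=0}^\infty\frac{(-1)^ka|a|^{2k}}{k!\,(k+1)!}.$$
The map $p:\C\to\C$ is smooth, $|p|\le1$, and $p(a)=a+O(|a|^3)$. Fix $\eta_0\in(0,1/2]$ so that $p$ has a smooth local inverse $q$ near the disc $|z|\le2\eta_0$, with $|q(z)|\le2|z|$ there.

The point of the following proposition is that the bound on $\nabla h$ does not depend on $M$.

\begin{proposition}\label{block}
Let $\varphi\in\cD$, $|v|=1$ and $0<\eta\le\eta_0$, with $\|D\varphi-I\|_\infty+10\eta<1/2$. Let $g$ be a complex Borel function with $|g|\le\eta$ that vanishes outside $F(\varphi,v)$. Let $M\ge1$, let $\mathcal F\subseteq L^2(\mu)$ be finite, let $K$ be a Borel set, and let $\beta,R>0$.

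Then there are $h\in C^1_c$ and frequencies $\xi_1,\dots,\xi_M$ with $|\xi_l|>R$ such that
\begin{equation}\label{b1}
\|h\|_\infty<\beta,\qquad\|\nabla h\|_\infty\le10\eta,\qquad\mu\{\nabla h\ne0\}<\beta,
\end{equation}
and the functions $n_l=e_{\xi_l}\circ(\varphi+hv)-g$ satisfy
\begin{equation}\label{b2}
|\ip{n_l}{w}|<\beta\quad(w\in\mathcal F),\qquad|\ip{n_l}{n_j}|<\beta,\quad|\ip{\one_Kn_l}{n_j}|<\beta\quad(l\ne j).
\end{equation}
\end{proposition}

\begin{proof}
We add the frequencies one at a time, starting from $h=0$. Suppose that $h\in C^1_c$ satisfies $\|\nabla h\|_\infty\le10\eta$. Put
$$\psi=\varphi+hv\in\cD,\qquad U=\{|\nabla h|<\eta\},\qquad g'=g\one_{\{\nabla h=0\}}.$$
The set $U$ is open, and $g'$ vanishes outside $U\cap F(\psi,v)$.

\emph{Claim.} For every weakly open neighborhood $\mathcal W$ of $g'$ and every $\gamma\in(0,1)$, there are $\xi$ with $|\xi|>R$ and $k\in C^1_c(U)$ such that
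$$\|k\|_\infty<\gamma,\qquad\|\nabla k\|_\infty\le9\eta,\qquad\mu\{\nabla k\ne0\}<\gamma,\qquad e_\xi\circ(\psi+kv)\in\mathcal W .$$

Put $\delta=\eta\gamma/(4C_d)$ and $\kappa=\gamma\delta/16$. Choose a complex $a\in C^1_c(U)$ with $|a|\le2\eta$, so close to $q(g')$ in $L^1(\mu)$ that $\|a-q(g')\|_1<\kappa$ and $p(a)\in\mathcal W$. Choose $\chi\in C^\infty_c(U)$ with $0\le\chi\le1$ that equals $1$ on an open set $U'$ containing the support of $a$, with $\mu(U\setminus U')<\gamma/2$.

Form $h_n$ as in \eqref{corr}, with $\psi$ in place of $\varphi$. Since $PD\psi^Tv=0$ wherever $q(g')\ne0$, formula \eqref{grad} gives $\|P\nabla h_n\|_1\le3\|a-q(g')\|_1+o(1)$. So we can fix $n$ such that $|\lambda_n|>R$ and
$$\|h_n\|_\infty<\gamma/2,\quad\|\nabla h_n\|_\infty<7\eta,\quad\|P\nabla h_n\|_1<3\kappa,\quad e_{\lambda_n}\circ(\psi+h_nv)\in\mathcal W .$$

Let $0<\tau<\kappa$. Lemma \ref{reset} gives $f$ with $\|f-h_n\|_\infty<\tau$, $\|\nabla f\|_\infty<7\eta$ and $\|\nabla f\|_1<4\kappa$. Hence $\mu\{|\nabla f|>\delta\}<\gamma/4$. Apply Lemma \ref{lusin} to $\one_{\{|\nabla f|\le\delta\}}\nabla f$ with exceptional measure $\gamma/4$. We obtain $w$ with $\|w\|_\infty<\tau$ and $\|\nabla w\|_\infty\le\eta$ such that $\mu\{\nabla(f-w)\ne0\}<\gamma/2$.

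Put $k=\chi\cdot(f-w)$. Then $\mu\{\nabla k\ne0\}<\gamma$. Since $\chi h_n=h_n$, and $h_n=0$ wherever $\nabla\chi\ne0$, we also have
$$\|k-h_n\|_\infty\le2\tau,\qquad\|\nabla k\|_\infty\le8\eta+2\tau\|\nabla\chi\|_\infty .$$
For small $\tau$, the claim follows from \eqref{cont} with $\xi=\lambda_n$.

Since $k$ is supported in $U$, we still have $\|\nabla(h+k)\|_\infty\le10\eta$. So the claim can be applied $M$ times. Use parameters $\gamma_l\le\gamma_0$, where $M\gamma_0<\beta$ and
$$\eta\sqrt{M\gamma_0}\,\max\big(\{2\}\cup\{\|w\|:w\in\mathcal F\}\big)<\beta/3 .$$
Then \eqref{b1} holds, and $\|g-g'\|\le\eta\sqrt{M\gamma_0}$ at every step.

At step $l$, let $\mathcal W$ consist of all $u$ with $|\ip{u-g'}{w}|<\beta/3$ for $w\in\mathcal F$ and for the current functions $w=n_j$ and $w=\one_Kn_j$, $j<l$. This gives the new inequalities in \eqref{b2} with $2\beta/3$ in place of $\beta$, before the earlier $n_j$ are updated. By \eqref{cont}, we can take $\gamma_l$ so small that the update preserves all the inequalities in \eqref{b2}, old and new.
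\end{proof}

\section{The proof of Theorem \ref{main}}\label{riesz}

We may assume that $\ep<1/2$. By Lemma \ref{flatten} with $E=\R^d$, there is $\varphi_0\in\cD$ with $\|\varphi_0-\id\|_{C^1}<\ep/2$ that has a flat set of positive measure. Denote that measure by $s^2$, and fix
$$c=3+8/s .$$
We build the exponential system together with an auxiliary orthonormal basis, each element of which lives on one flat set.

\begin{definition}\label{config}
A \emph{configuration} consists of the following data.

(a) A map $\varphi\in\cD$ and frequencies $\lambda_1,\dots,\lambda_m$ with $|\lambda_k|\ge R_k$. They define $T:\C^m\to L^2(\mu)$ by $Tz=\sum z_k\,e_{\lambda_k}\circ\varphi$.

(b) Disjoint sets $K_1,\dots,K_r$, each flat for $\varphi$, with $s^2/2<\mu(K_1)\le s^2$.

(c) An orthonormal basis of $\C^m$, divided into two parts that span subspaces $X$ and $Y$. The orthogonal projections onto these are denoted by $\Pi_X$ and $\Pi_Y$.

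(d) An isometry $J:\C^m\to L^2(\mu)$ that maps each vector of this basis to a bounded function vanishing outside a single $K_i$.

These data are required to satisfy
\begin{equation}\label{inv}
\|T-cJ\Pi_X\|<2,\qquad\|\Pi_YJ^*T\Pi_Y-s\Pi_Y\|<s/2 .
\end{equation}
\end{definition}

The map $\varphi_0$ and its flat set form a configuration with $m=0$. A \emph{$\rho$-extension} of a configuration is a configuration with data $\varphi',J',\dots$ obtained as follows. We may append frequencies, basis vectors in the new coordinates, and new flat sets. We may remove a set of measure less than $\rho$ from the old flat sets. We require that $\|\varphi'-\varphi\|_{C^1}<\rho$ and $\|J'|_{\C^m}-J\|<\rho$.

We shall use the following \emph{trimming} operation. Suppose that $\|\varphi'-\varphi\|_\infty<\beta$, and that $D\varphi'=D\varphi$ on $\bigcup K_i\setminus B$, where $\mu(B)<\beta$. The sets $K_i\setminus B$ are flat for $\varphi'$. Multiply the functions in (d) by $\one_{\R^d\setminus B}$, and apply the Gram--Schmidt process within each $K_i\setminus B$. As $\beta\to0$, this changes $J$ by $o(1)$, and $T$ changes by $o(1)$ because of \eqref{cont}. The inequalities in (b) and \eqref{inv} therefore persist for small $\beta$.

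\begin{lemma}\label{extend}
Given a configuration, a bounded Borel function $f$ and $\rho>0$, there is a $\rho$-extension with $\dist(f,\ran J')<\rho$.
\end{lemma}

\begin{proof}
\emph{Step 1: $f$ vanishes outside one of the flat sets, say $K_i\subseteq F(\varphi,v)$.}
We may assume that $f\notin\ran J$. Let $b$ be the normalization of $f-JJ^*f$. By (d), $b$ is bounded and vanishes outside $K_i$. Fix a large integer $M$, and put
$$g=\frac{c\,b}{\sqrt M},\qquad\eta=\|g\|_\infty,\qquad\sigma=\big(\mu(K_1)-\|\one_{K_1}g\|^2\big)^{1/2}.$$
We choose $M$ so large that $\eta$ is admissible in Proposition \ref{block}, $10\eta<\rho/2$, and $\|g\|^2<s^2/4$. Then $s/2<\sigma\le s$.

Apply Proposition \ref{block} with $K=K_1$ and $R=\max_{k\le m+M}R_k$. Let $\mathcal F$ consist of $b$, the columns of $T$ and $J$, and the products of all these with $\one_{K_1}$. Put $\varphi'=\varphi+hv$ and $\lambda_{m+l}=\xi_l$. In what follows, $o(1)$ refers to $\beta\to0$ with $M$ fixed.

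Define $N:\C^M\to L^2(\mu)$ by $Nz=\sum z_ln_l$. Since $|n_l+g|=1$, the estimates \eqref{b2} give
\begin{equation}\label{noise}
N^*N=(1-\|g\|^2)I+o(1),\qquad N^*\one_{K_1}N=\sigma^2I+o(1),\qquad N^*w=o(1)\quad(w\in\mathcal F).
\end{equation}
Let $x=M^{-1/2}(1,\dots,1)\in\C^M$. On the new coordinates,
\begin{equation}\label{newT}
T'z=Nz+c\ip{z}{x}b .
\end{equation}
Append $x$ to the basis of $X$, and append an orthonormal basis of $x^\perp\subseteq\C^M$ to that of $Y$. Extend $J$ by
$$J'x=b,\qquad J'y=\sigma^{-1}\one_{K_1}Ny\quad(y\in x^\perp).$$
By \eqref{noise}, $(J')^*J'=I+o(1)$. The images of the basis vectors are bounded independently of $\beta$, and each vanishes outside a single flat set. Trimming with $B=\{\nabla h\ne0\}$ therefore makes $J'$ an isometry satisfying (d), and changes it by only $o(1)$.

We check \eqref{inv}. Put $A=T-cJ\Pi_X$. By \eqref{newT}, the new version of this operator is the row $(A,\ N)$, up to $o(1)$. By \eqref{noise}, $N^*A=o(1)$. So its norm is at most $\max(\|A\|,1)+o(1)$, which is less than $2$ for small $\beta$.

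For the second inequality, let $y,y'$ be unit vectors in $x^\perp$, and let $y_0$ be a unit vector in the old space $Y$. Then $T'y=Ny$, and \eqref{noise} gives
$$\ip{T'y}{J'y'}=\sigma\ip{y}{y'}+o(1),\qquad\ip{T'y}{J'y_0}=o(1),\qquad\ip{T'y_0}{J'y}=o(1).$$
Up to $o(1)$, the new operator in the second inequality is thus the direct sum of the old one and $(\sigma-s)I$. Its norm is less than $s/2$ for small $\beta$.

Finally, $f$ lies in the span of $\ran J$ and $b$, so $\dist(f,\ran J')=o(1)$. By \eqref{b1} we have the required $\rho$-extension when $\beta$ is small.

\emph{Step 2: general $f$.}
Apply Lemma \ref{flatten} to $E=\R^d\setminus\bigcup K_i$, trim, and append the new flat sets. The flat sets $K_1,\dots,K_r$ now cover all but an arbitrarily small part of $\mu$. So $f$ is as close as we wish to $\sum_i f\one_{K_i}$. Apply Step 1 successively to these $r$ summands, each restricted to the current version of its flat set. Every application changes $J$ and the flat sets by an arbitrarily small amount, so the lemma follows.
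\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_1,f_2,\dots$ be bounded functions that are dense in $L^2(\mu)$, with each function repeated infinitely often. Put $\rho_j=2^{-j-1}\ep$. Starting from $\varphi_0$, Lemma \ref{extend} gives successive $\rho_j$-extensions with $\dist(f_j,\ran J_j)<\rho_j$.

The maps $\varphi_j$ converge in $C^1$ to some $\varphi\in\cD$ with $\|\varphi-\id\|_{C^1}<\ep$. The number of frequencies tends to infinity, since $L^2(\mu)$ is infinite-dimensional. The subspaces in (c) increase to an orthogonal decomposition $\ell^2=X\oplus Y$. The maps $J_j$ converge on finitely supported sequences to an isometry $J:\ell^2\to L^2(\mu)$, and
$$\dist(f_j,\ran J)\le\rho_j+\|f_j\|\sum_{i>j}\rho_i .$$
Because of the repetitions, $J$ is onto, and hence unitary.

Define $Tz=\sum z_k\,e_{\lambda_k}\circ\varphi$ for finitely supported $z$. Passing to the limit in \eqref{inv}, we see that $T$ extends to a bounded operator on $\ell^2$. Moreover, with respect to $\ell^2=X\oplus Y$,
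$$J^*T=\begin{pmatrix}cI+E_{11}&E_{12}\\E_{21}&E_{22}\end{pmatrix},\qquad\|E_{ij}\|\le2,\qquad\|E_{22}-sI\|\le s/2 .$$
So $E_{22}$ is invertible, with $\|E_{22}^{-1}\|\le2/s$. The Schur complement $cI+E_{11}-E_{12}E_{22}^{-1}E_{21}$ differs from $cI$ by at most $2+8/s<c$, so it is invertible as well. Therefore $T$ is invertible, and $\{e_{\lambda_k}\circ\varphi\}$ is a Riesz basis of $L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
Conditions (i)--(iii) are invariant under maps in $\cD$ and their inverses. Suppose that $\varphi_*\mu$ has a Fourier frame. The same exponentials form a frame, with the same bounds, for its restriction to every ball. If there is an atom, then the upper frame bound forces the frame to be finite, and (i) holds. Otherwise Theorem \ref{known}(i) and (ii), applied to large balls, give (ii) or (iii).

Conversely, case (i) is linear algebra, and case (ii) is Theorem \ref{main}. In case (iii), the norm of $L^2(\mu)$ is equivalent to that of Lebesgue measure on a set of finite measure, and Theorem \ref{known}(iii) applies.
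\end{proof}

\section{Spectrality of purely unrectifiable measures}\label{onb}

In this section $\mu$ is non-atomic and purely unrectifiable, so $P=0$ by Theorem \ref{gmt}(ii). Fix a unit vector $v$. For $\varphi\in\cD$ and $\Lambda=\{\lambda_1,\dots,\lambda_m\}$, write $u_i=e_{\lambda_i}\circ\varphi$. We call $(\varphi,\Lambda)$ \emph{regular} if the numbers $\lambda_i\cdot v$ are distinct, the $u_i$ are orthonormal, and the functions $u_i\overline{u_j}$, $i\ne j$, are linearly independent in $L^2(\mu)$.

Regularity lets us restore orthogonality after a perturbation. For a bounded continuous real function $k$, put
$$O(k)=\Big(\int u_i\overline{u_j}\,e^{2\pi i((\lambda_i-\lambda_j)\cdot v)k}\D\mu\Big)_{i<j}.$$
This map is smooth for the uniform norm, and $O(0)=0$. Its derivative $O'$ at $0$ maps $C^1_c$ onto $\C^{m(m-1)/2}$. Otherwise a nontrivial combination $\operatorname{Re}\sum_{i<j}c_{ij}u_i\overline{u_j}$ would vanish $\mu$-a.e., contrary to regularity.

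Choose a finite-dimensional space $\mathcal Y\subseteq C^1_c$ on which $O'$ is bijective. For small $\|k\|_\infty$, the implicit function theorem gives $y(k)\in\mathcal Y$, depending smoothly on $k$, with
\begin{equation}\label{ift}
O(k+y(k))=0,\qquad\|y(k)\|_{C^1}\le C\big(|O'k|+\|k\|_\infty^2\big).
\end{equation}
Linear independence is stable, so $(\varphi+(k+y(k))v,\Lambda)$ is regular when $\|k\|_\infty$ is small and this map lies in $\cD$.

\begin{lemma}\label{add}
Let $\varphi_0\in\cD$ and $L>0$ satisfy $\|D\varphi_0-I\|_\infty+L<1/2$, and put $\eta=\min(\eta_0,L/30)$. Suppose that $h\in C^1_c$, $\|\nabla h\|_\infty<L$, and $(\varphi_0+hv,\Lambda)$ is regular. Let $g$ be a complex $C^1$ function with $|g|\le\eta$ that is orthogonal to $u_1,\dots,u_m$. Let $f\in L^2(\mu)$ and $\beta,R>0$.

Then there are $h'\in C^1_c$ and $\lambda$ with
$$\|h'-h\|_\infty<\beta,\qquad\|\nabla h'\|_\infty<L,\qquad|\lambda|>R,$$
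such that $(\varphi_0+h'v,\Lambda\cup\{\lambda\})$ is regular and $|\ip{f}{e_\lambda\circ(\varphi_0+h'v)-g}|<\beta$.
\end{lemma}

\begin{proof}
Fix $\theta>0$ with $\theta\sqrt m\le\eta$ and $\theta\|f\|<\beta/2$. Apply Lemma \ref{reset} to $h$, with a gradient bound strictly between $\|\nabla h\|_\infty$ and $L$, and then correct by \eqref{ift}. This gives $h_1\in C^1_c$ with $\|\nabla h_1\|_\infty<L$ such that $\varphi_1=\varphi_0+h_1v$ and $\Lambda$ form a regular pair. Both $\|h_1-h\|_\infty$ and $\|\nabla h_1\|_1$ can be made as small as we wish. From now on, $u_i$ and $y(\cdot)$ refer to $\varphi_1$.

The open set $U=\{|\nabla h_1|<L/2\}$ has measure close to $1$. Choose $\chi\in C^\infty_c(U)$ with $0\le\chi\le1$ and $\mu\{\chi\ne1\}$ small. For $z\in\C^m$ with $|z|\le\theta$, put
$$g_z=g+\sum_iz_iu_i,\qquad a_z=\chi\,q(g_z).$$
Then $|g_z|\le2\eta$, $|a_z|\le4\eta$ and $\|p(a_z)-g_z\|\le2\mu\{\chi\ne1\}^{1/2}$. We can therefore fix $h_1$ and $\chi$ so that $\|h_1-h\|_\infty<\beta/2$ and, for all such $z$,
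\begin{equation}\label{near}
\big|\big(\ip{p(a_z)}{u_i}\big)_{i\le m}-z\big|<\theta/2,\qquad|\ip{f}{p(a_z)-g}|<3\beta/4 .
\end{equation}

Apply Lemma \ref{wiener} to $\varphi_1$. To distinguish the resulting frequencies from those in $\Lambda$, we denote them by $\xi_n$. Let $h_{n,z}$ be the corrugation \eqref{corr} with amplitude $a_z$. The map $z\mapsto a_z$ is continuous from a compact ball into $C^1$, so all limits below are uniform in $z$.

The functions $|\xi_n|h_{n,z}$ are uniformly bounded and tend weakly to $0$. By \eqref{ift},
$$\|y(h_{n,z})\|_{C^1}=o(1/|\xi_n|).$$
Put $h'_{n,z}=h_1+h_{n,z}+y(h_{n,z})$. The function $h_{n,z}$ is supported in $U$, and its gradient is at most $12\eta+o(1)\le2L/5+o(1)$. Hence $\|\nabla h'_{n,z}\|_\infty<L$ for large $n$.

For the map $\varphi_0+h'_{n,z}v$, the $m$ old exponentials $u_i'$ are orthonormal and tend uniformly to $u_i$. The new exponential is
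$$u'=e_{\xi_n}\circ(\varphi_0+h'_{n,z}v)=W(a_z,\omega_n)+o(1),$$
with a uniform error. By \eqref{weak} and \eqref{near}, for large $n$ the continuous map $E_n(z)=(\ip{u'}{u_i'})_{i\le m}$ satisfies $|E_n(z)-z|\le\theta$ on the ball $|z|\le\theta$. Brouwer's theorem, applied to $z\mapsto z-E_n(z)$, gives $z_n$ with $E_n(z_n)=0$. With $h'=h'_{n,z_n}$ and $\lambda=\xi_n$, all conclusions hold for large $n$, except possibly the linear independence.

Suppose that it fails for infinitely many $n$. Then there are relations
$$\alpha_nu'+\beta_n\overline{u'}+\gamma_n=0,\qquad\alpha_n\in\spn\{\overline{u_i'}\},\quad\beta_n\in\spn\{u_i'\},\quad\gamma_n\in\spn\{u_i'\overline{u_j'}:i\ne j\},$$
whose coefficient vectors have length one. Along a subsequence, $z_n\to z$ and $\alpha_n,\beta_n,\gamma_n$ converge uniformly to functions $\alpha_*,\beta_*,\gamma_*$. These are not all zero in $L^2(\mu)$, because $(\varphi_1,\Lambda)$ is regular. By Lemma \ref{wiener},
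$$\int\!\!\int_\T\big|\alpha_*W(a_z,\zeta)+\beta_*\overline{W(a_z,\zeta)}+\gamma_*\big|^2\D\zeta\D\mu=0 .$$
For each $a\in\C$, the map $W(a,\cdot):\T\to\T$ has degree one, so it is onto. Thus, for $\mu$-a.e.\ $x$, we have $\alpha_*(x)\zeta+\beta_*(x)\bar\zeta+\gamma_*(x)=0$ for all $\zeta\in\T$. Hence $\alpha_*=\beta_*=\gamma_*=0$ $\mu$-a.e., a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Let $(\varphi_0,\Lambda)$ be regular, and let $L$ and $\eta$ be as in Lemma \ref{add}. Let $f\in C^1_c$ be complex-valued with $\|f\|\le1$, and let $\rho>0$. We show that finitely many applications of the lemma, starting from $h=0$, bring $f$ within $\rho$ of the span of the exponentials.

At each step put
$$r=f-\sum_i\ip{f}{u_i}u_i,\qquad S=1+\|f\|_\infty+\sum_i|\ip{f}{u_i}|\ \ge\ \|r\|_\infty .$$
If $\|r\|\ge\rho$, apply Lemma \ref{add} with $g=\eta r/S$, and with $R$ equal to the next prescribed bound $R_k$. The number $t=\ip{f}{g}=\eta\|r\|^2/S$ satisfies $\eta\rho^2/S\le t\le1/S$. For small $\beta$, the new quantities satisfy
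$$S'\le S+2t,\qquad\|r'\|^2\le\|r\|^2-t^2/2 .$$
The first inequality gives $S'^2\le S^2+8$. After $k$ steps, $\|r\|^2$ has therefore decreased by at least
$$\sum_{j=0}^{k-1}\frac{\eta^2\rho^4}{2(S_0^2+8j)},$$
where $S_0$ is the initial value of $S$. This series diverges, so the process stops with $\|r\|<\rho$. The total perturbation has gradient less than $L$, and its uniform norm can be made as small as we wish.

Start from $(\id,\emptyset)$ and repeat this procedure for a sequence $f_j\in C^1_c$ that is dense in the unit ball of $L^2(\mu)$, with each function repeated infinitely often. Use $\rho=1/j$, and perturbations whose $C^1$ norms have sum less than $\min(\ep,1/2)$. By \eqref{cont}, we can take the later perturbations so small in the uniform norm that $f_j$ stays within $2/j$ of the span of the exponentials present at stage $j$. For the limit map $\varphi$, the system $\{e_{\lambda_k}\circ\varphi\}$ is orthonormal and complete.
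\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conv}]
Choose a line onto which every $A_k$ projects injectively. Since $\prod_k(\#A_k)^{-1}=0$, L\'evy's continuity criterion \cite{Levy} shows that the projection of $\nu$ has no atoms. Hence $\nu$ has none. By the Jessen--Wintner theorem \cite{JW}, an infinite convolution of discrete measures is of pure type. So $\nu$ is singular continuous, and Theorems \ref{main} and \ref{spectral} apply.
\end{proof}

\section{Optimality of the smoothness}\label{opt}

\begin{proof}[Proof of Theorem \ref{sharp}]
By the Erd\H{o}s--Kahane argument \cite[Section 6]{PSS}, for almost every $\varrho\in(0,1/2)$ the Bernoulli convolution $\delta_{\{\pm1\}}*\delta_{\{\pm\varrho\}}*\delta_{\{\pm\varrho^2\}}*\cdots$ has power Fourier decay. Fix such a $\varrho$, and let $\mu_0$ be the product of $d$ copies of this measure. Then $|\widehat{\mu_0}(\xi)|\le C|\xi|^{-\gamma}$ for some $\gamma\in(0,1/2)$. The measure $\mu_0$ is non-atomic, and it is purely unrectifiable because its coordinate projections are singular.

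Let $\mu_k$ be the image of $\mu_0$ under $x\mapsto2^{-k}x$, and put
$$\mu=\frac6{\pi^2}\sum_{k=0}^\infty\frac{\mu_k}{(k+1)^2}.$$
This probability measure is compactly supported, non-atomic and purely unrectifiable.

Let $\varphi$ be a $C^{1,\alpha}$ diffeomorphism, where we may assume that $0<\alpha\le1$, and put $\nu=\varphi_*\mu$. Since $\varphi$ is locally Lipschitz,
$$\nu\big(B(\varphi(0),r)\big)\ge\frac{c}{\log(2/r)}\qquad(0<r<1).$$
So the condition on balls in Theorem \ref{known}(iv) holds for every $a>0$.

For every $n$, the measure $\mu_0$ is an average of its images under finitely many maps $x\mapsto x_w+\varrho^nx$, where the points $x_w$ lie in a fixed ball. On the support of $\mu_0$,
$$\varphi(x_w+\varrho^nx)=\varphi(x_w)+\varrho^nD\varphi(x_w)x+O(\varrho^{n(1+\alpha)}).$$
The matrices $D\varphi(x_w)$ have uniformly bounded inverses. Consequently
$$|\widehat{\varphi_*\mu_0}(\xi)|\le C\big(|\xi|\varrho^{n(1+\alpha)}+(\varrho^n|\xi|)^{-\gamma}\big).$$
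For $|\xi|\ge1$, choose $n$ so that $\varrho^n$ is comparable to $|\xi|^{-2/(2+\alpha)}$. The right side is then $O(|\xi|^{-\gamma\alpha/(2+\alpha)})$. Since $\varphi_*\mu_0=f\nu$ for a bounded nonzero $f$, Theorem \ref{known}(iv) shows that $\nu$ has no Fourier frame.
\end{proof}

\end{document}
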